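\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[left=3.3cm,right=3.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\idmat}{\mathds{1}}
\newcommand{\blt}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\proj}[1]{\lvert #1\rangle\langle #1\rvert}
\newcommand{\sA}{\mathtt{A}}
\newcommand{\sB}{\mathtt{B}}
\newcommand{\sE}{\mathtt{E}}
\newcommand{\AI}{{\mathtt{A}_I}}
\newcommand{\AO}{{\mathtt{A}_O}}
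\newcommand{\BI}{{\mathtt{B}_I}}
\newcommand{\BO}{{\mathtt{B}_O}}

\title{On extensibly causal processes that are not purifiable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been an open question whether every causally nonseparable bipartite process violates a causal inequality once the two parties are given shared entanglement. We prove two results, each of which shows that the answer is no. First, a process is extensibly causal whenever it is the sum of two causally ordered parts and a remainder that is only conditionally positive. This yields an open set of causally nonseparable, extensibly causal processes on four qubits. Second, if the inputs of a process are scrambled with a long key that is split between the parties, then the result is extensibly causal when the two signalling strengths sum to less than one, and it is not when they sum to more than one. As an application we solve Problem~43 of the Open Quantum Problems list: not all extensibly causal processes are purifiable. We also rule out the previously proposed candidate and determine how nonseparable an extensibly causal process can be.
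\end{abstract}

\section{Introduction}

Process matrices \cite{OCB} describe how two quantum laboratories can be connected if no causal order between them is assumed. A process is a positive operator $W$, and the probability that Alice and Bob obtain the outcomes $a$ and $b$ of their instruments is
\begin{align}
p(a,b)=\tr[W(M_a\otimes N_b)].
\end{align}
The process is \emph{causally separable} if it is a mixture of a process in which Alice acts first and a process in which Bob acts first. It is \emph{causal} if the correlations that it produces are mixtures of this kind, that is, if it violates no causal inequality \cite{OCB,BAFCB}. A causal process can cease to be causal when the parties share an entangled state in addition. Oreshkov and Giarmatzi \cite{OG} therefore introduced the \emph{extensibly causal} processes, which remain causal for every shared state.

Causally separable processes are extensibly causal. Does the converse hold for two parties? A related question concerns the postulate that only those processes are physical which can be purified to a unitary one \cite{AFNB}. Problem~43 of the Open Quantum Problems list \cite{OQP} asks: Are all extensibly causal processes purifiable? In this work, we answer both questions in the negative, already when all inputs and outputs are qubits.

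The closest earlier result is due to Feix, Ara\'ujo and Brukner \cite{FAB}. They found a causally nonseparable bipartite process that is causal, observed that it is not extensibly causal, and gave numerical evidence that a noisy version of it is. The quantum switch \cite{CDPV} is nonseparable and extensibly causal \cite{Witness,OG}, but it needs a third party and it is purifiable. More generally, circuits with quantum control of causal order violate no causal inequality \cite{WDAB}, but for two parties without a global future they are causally separable. Further results in this direction are the separability of purifiable bipartite processes \cite{BLO,YQSM}, the certification of nonseparability with trusted quantum inputs \cite{DABSB}, and the recent identification of causally separable processes with classically controlled circuits \cite{WAB,WP}. See \cite{Review} for a survey. To our knowledge, no nonseparable bipartite process had been proved to be extensibly causal.

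Our method has a parallel in the work of Hasen\"ohrl and Caro \cite{HC} on GKLS-generators with an invariant subalgebra. They use a Haar average over the unitary group of the subalgebra to split a Stinespring operator as $V=A+B$, where $B$ is an intertwiner. The cross term $B^\dagger A$ has no sign, but it is absorbed by the one-sided terms $K^\dagger X$ and $XK$ of the generator. A similar mechanism appears here. Haar averages split a process into two semicausal parts and a remainder. The remainder is only ever evaluated on the cross term of a Stinespring operator that is a sum of two intertwiners, and the two causal orders supply one-sided terms that absorb it. As for a GKLS-generator, a conditional form of positivity is then enough.

Section~\ref{sec:prelim} fixes the notation and recalls the facts about processes that we need. In Section~\ref{sec:criterion} we reduce extensible causality to conditional positivity of the remainder, and in Section~\ref{sec:normal} we characterize the conditionally positive operators with maximally mixed marginals. Sections~\ref{sec:qubit} and~\ref{sec:threshold} combine these two results to obtain the qubit example and the threshold for scrambled processes. Section~\ref{sec:applications} contains the applications, and Section~\ref{sec:conclusion} lists what remains open.

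\section{Preliminaries and Notation}\label{sec:prelim}

\paragraph{Operators and averages:}
Alice has an input system $\AI$ and an output system $\AO$, and Bob has $\BI$ and $\BO$. These four systems are finite-dimensional, and $d_{\mathtt X}$ is the dimension of $\mathtt X$. We write $\cH=\cH_\AI\otimes\cH_\BI$ for the joint input space, and we put $\cA=\blt(\cH_\AI)\otimes\idmat$, with commutant $\cA'=\idmat\otimes\blt(\cH_\BI)$. Identity factors are usually suppressed. A trace runs over the tensor factors on which the operators inside it were defined. We denote normalized traces by $\tau$ and set $\norm{X}_2=\tau(X^\dagger X)^{1/2}$. For a system $\mathtt X$, let $\EE_{\mathtt X}(W)=\int U^\dagger WU\,\mathrm dU$ be the Haar average over the unitary group of $\mathtt X$. Thus $\EE_{\mathtt X}(W)=\tr_{\mathtt X}W\otimes\idmat_{\mathtt X}/d_{\mathtt X}$.

\paragraph{Processes:}
A \emph{process} is a positive operator $W$ on $\AI\BI\AO\BO$ with $\tr W=d_\AO d_\BO$ such that \cite{OCB,Witness}
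\begin{gather*}
W=\EE_\AO(W)+\EE_\BO(W)-\EE_\AO\EE_\BO(W),\\
(\mathrm{id}-\EE_\AO)\EE_\BI\EE_\BO(W)=0,\qquad (\mathrm{id}-\EE_\BO)\EE_\AI\EE_\AO(W)=0 .
\end{gather*}
Equivalently, $W$ is positive and of the form
\begin{align}\label{eq:process}
W=\rho_W+\Delta_\sA+\Delta_\sB ,
\end{align}
where $\rho_W$ is a density operator on $\cH$, $\Delta_\sA$ is an operator on $\AI\BI\AO$ with $\tr_\AO\Delta_\sA=0$ and $\tr_\BI\Delta_\sA=0$, and $\Delta_\sB$ is an operator on $\AI\BI\BO$ with $\tr_\BO\Delta_\sB=0$ and $\tr_\AI\Delta_\sB=0$. The three terms are unique, since $\Delta_\sA=W-\EE_\AO(W)$ and $\Delta_\sB=W-\EE_\BO(W)$.

\paragraph{Causal separability:}
Let $\cC_{\sA\prec\sB}$ be the cone of positive operators $W_1$ on $\AI\BI\AO$ for which $\tr_\BI W_1$ acts trivially on $\AO$, and define $\cC_{\sB\prec\sA}$ symmetrically. Up to normalization, these are the Choi operators of semicausal maps, which can be realized by one-way communication \cite{ESW}. A process is \emph{causally separable} if it lies in $\cC_{\sA\prec\sB}+\cC_{\sB\prec\sA}$. For a process $W$, we define two convex sets of self-adjoint operators on $\cH$,
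\begin{align*}
\cD_\sA=\{R \mid R+\Delta_\sA\geq0\},\qquad \cD_\sB=\{R' \mid R'+\Delta_\sB\geq0\}.
\end{align*}
Averaging over the outputs shows that their elements are positive, and that both sets contain $\rho_W$. We call $\rho_W-R-R'$, with $R\in\cD_\sA$ and $R'\in\cD_\sB$, a \emph{remainder} of $W$.

\begin{lemma}\label{lem:remainder}
A self-adjoint $Q\in\blt(\cH)$ is a remainder of $W$ if and only if $W-Q\in\cC_{\sA\prec\sB}+\cC_{\sB\prec\sA}$.
\end{lemma}
\begin{proof}
If $R\in\cD_\sA$, then $R+\Delta_\sA\in\cC_{\sA\prec\sB}$ because $\tr_\BI\Delta_\sA=0$, and similarly for $R'$. Conversely, let $W-Q=W_1+W_2$ with $W_1\in\cC_{\sA\prec\sB}$ and $W_2\in\cC_{\sB\prec\sA}$. Applying $\mathrm{id}-\EE_\AO$ gives $W_1=\EE_\AO(W_1)+\Delta_\sA$, so $R=\EE_\AO(W_1)\in\cD_\sA$. In the same way $W_2=R'+\Delta_\sB$ with $R'\in\cD_\sB$, and hence $Q=\rho_W-R-R'$.
\end{proof}

\paragraph{Causal correlations:}
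Let $\eta$ be a density operator on two ancillas $\sA'\sB'$, which may be infinite-dimensional and separable. An \emph{instrument} of Alice is a finite family $s=(M_a)_a$ of positive operators on $\AI\sA'\AO$ with $\sum_a\tr_\AO M_a=\idmat$. An instrument $t=(N_b)_b$ of Bob is defined in the same way. They produce the correlation
\begin{align*}
p(a,b|s,t)=\tr[(W\otimes\eta)(M_a\otimes N_b)].
\end{align*}
It is \emph{causal} if $p=p_1+p_2$ with $p_1,p_2\geq0$, where $\sum_bp_1(a,b|s,t)$ does not depend on $t$ and $\sum_ap_2(a,b|s,t)$ does not depend on $s$. The total weights of $p_1$ and $p_2$ add up to one, so they depend on neither $s$ nor $t$. The process $W$ is \emph{extensibly causal} if, for every $\eta$, the correlation is causal with $s$ and $t$ ranging over all instruments.

\paragraph{Purifiable processes:}
A process is \emph{purifiable} \cite{AFNB} if it is obtained from a process with a global past $\mathtt P$ and a global future $\mathtt F$, given by a unitary from $\mathtt P\AO\BO$ to $\mathtt F\AI\BI$, by preparing a pure state on $\mathtt P$ and discarding $\mathtt F$. We need only the following fact about this notion.

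\begin{theorem}[\cite{BLO,YQSM}]\label{thm:BLO}
Every purifiable bipartite process is causally separable.
\end{theorem}

\paragraph{Signalling strengths and robustness:}
The \emph{signalling strength} from Alice to Bob is
\begin{align}\label{eq:lambda}
\lambda_\sA(W)=\min_{R\in\cD_\sA}\tr R=\max\{-\tr[\Delta_\sA X] \mid X\geq0\text{ on }\AI\BI\AO,\ \tr_\AO X=\idmat\},
\end{align}
and $\lambda_\sB(W)$ is defined symmetrically. The two semidefinite programs are dual and strictly feasible, so their values agree and are attained \cite[Section~1.2]{Watrous}. Both strengths lie in $[0,1]$. We measure nonseparability by the least amount of non-signalling noise that removes it. By Lemma~\ref{lem:remainder}, this \emph{robustness} is
\begin{align}\label{eq:robustness}
r(W)=\min\{\tr[R+R']-1 \mid R\in\cD_\sA,\ R'\in\cD_\sB,\ R+R'\geq\rho_W\}.
\end{align}
It vanishes exactly for the causally separable processes. Related measures are studied in \cite{Witness,MBC}.

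\section{Results}

\subsection{Processes with a conditionally positive remainder}\label{sec:criterion}

An operator $V\in\blt(\cH;\cH\otimes\cH_\sE)$ \emph{intertwines} $\cA$ if $(X\otimes\idmat_\sE)V=VX$ for all $X\in\cA$. Equivalently, its Kraus operators $(\idmat\otimes\bra{e_j})V$, for an orthonormal basis $\{\ket{e_j}\}_j$ of $\cH_\sE$, belong to $\cA'$.

\begin{definition}
We call $V$ \emph{additive} if it is the sum of an operator that intertwines $\cA$ and an operator that intertwines $\cA'$. A self-adjoint $Q\in\blt(\cH)$ is \emph{conditionally positive} if $\tr[QV^\dagger V]\geq0$ for every additive $V$.
\end{definition}

Since $\tr[QV^\dagger V]$ is a sum over Kraus operators, it suffices to test $V=x\otimes\idmat+\idmat\otimes y$. Our first main result compares the two notions of causality in terms of remainders.

\begin{theorem}\label{thm:criterion}
Let $W$ be a process.
\begin{enumerate}
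\item $W$ is causally separable if and only if it has a positive remainder.
\item If $W$ has a conditionally positive remainder, then $W$ is extensibly causal.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} The proof uses an additive operator $V=A+B$ for which $B$ intertwines $\cA$, $A$ intertwines $\cA'$ and $B^\dagger A$ is self-adjoint. Then $K=\frac12V^\dagger V$ equals $B^\dagger A+\frac12B^\dagger B+\frac12A^\dagger A$. So $L(X)=V^\dagger(X\otimes\idmat_\sE)V-K^\dagger X-XK$ is a GKLS-generator in the normal form of \cite[Section~3.1]{HC}, and it leaves both $\cA$ and $\cA'$ invariant. All that we need from the remainder is that it assigns a non-negative jump rate $\tr[QV^\dagger V]$ to these generators. Estimate~\eqref{eq:cross} below is an operator version of the Hilbert space argument behind Tsirelson's bound \cite{Tsirelson}.

\begin{proof}
By Lemma~\ref{lem:remainder}, $W$ is causally separable if and only if $0$ is a remainder. A positive remainder can be added to $R$ without leaving $\cD_\sA$. This proves the first claim.

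For the second claim, let $Q=\rho_W-R-R'$ be conditionally positive, and fix a state $\eta$ on $\sA'\sB'$. We proceed in two steps. We first bound the contribution of $Q$ by two one-sided terms, and we then distribute the correlation over the two causal orders.

Let $\ket\psi\in\cH_\sE$ purify $\eta$, where $\sE$ consists of $\sA'$, $\sB'$ and a purifying system. Let $E$ and $F$ be bounded operators on $\AI\sA'$ and $\BI\sB'$, respectively. Then $A=E(\idmat\otimes\ket\psi)$ intertwines $\cA'$ and $B=-F(\idmat\otimes\ket\psi)$ intertwines $\cA$. Hence $V=A+B$ is additive, and
\begin{align}\label{eq:tensor}
\tr[(Q\otimes\eta)(E-F)^\dagger(E-F)]=\tr[QV^\dagger V]\geq0 .
\end{align}
Testing $Q$ on $V=x\otimes\idmat$ and on $V=\idmat\otimes y$ shows that the marginals $Q_\sA=\tr_\BI Q$ and $Q_\sB=\tr_\AI Q$ are positive. Now suppose that $0\leq E,F\leq\idmat$. These two operators commute, and $E^2\leq E$ and $F^2\leq F$. Expanding Eq.~\eqref{eq:tensor} therefore gives
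\begin{align}\label{eq:cross}
\tr[(Q\otimes\eta)EF]\leq\tfrac12\tr[(Q_\sA\otimes\eta_{\sA'})E]+\tfrac12\tr[(Q_\sB\otimes\eta_{\sB'})F].
\end{align}

Let $s=(M_a)_a$ and $t=(N_b)_b$ be instruments. For a set $S$ of outcomes of Alice, put $M_S=\sum_{a\in S}M_a$ and $E_S=\tr_\AO M_S$. For a set $T$ of outcomes of Bob, define $N_T$ and $F_T$ in the same way. Since $W=(R+\Delta_\sA)+(R'+\Delta_\sB)+Q$, we have
\begin{align*}
p(S\times T|s,t)&=\tr[((R+\Delta_\sA)\otimes\eta)(M_S\otimes N_T)]\\
&\quad+\tr[((R'+\Delta_\sB)\otimes\eta)(M_S\otimes N_T)]+\tr[(Q\otimes\eta)E_SF_T].
\end{align*}
As $R+\Delta_\sA\geq0$, the first term can only increase if $T$ is replaced by the set of all outcomes. After this replacement $\tr_\BO N_T=\idmat$, and $\tr_\BI\Delta_\sA=0$ shows that the term equals $\tr[(\tr_\BI R\otimes\eta_{\sA'})E_S]$. The second term is bounded in the same way, and the third by Eq.~\eqref{eq:cross}. With the positive operators $\omega_\sA=\tr_\BI[R+\frac12Q]$ and $\omega_\sB=\tr_\AI[R'+\frac12Q]$, we obtain
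\begin{align}\label{eq:cut}
p(S\times T|s,t)\leq\underbrace{\tr[(\omega_\sA\otimes\eta_{\sA'})E_S]}_{=:\,\alpha(S|s)}+\underbrace{\tr[(\omega_\sB\otimes\eta_{\sB'})F_T]}_{=:\,\beta(T|t)} .
\end{align}
Here $\alpha(\cdot|s)$ and $\beta(\cdot|t)$ are non-negative measures, and their total masses add up to $\tr\omega_\sA+\tr\omega_\sB=\tr\rho_W=1$. Moreover, $p(\cdot|s,t)$ is a probability distribution because $W$ is a process. For each pair $(s,t)$, Lemma~\ref{lem:flow} in the appendix turns Eq.~\eqref{eq:cut} into a decomposition $p=p_1+p_2$ with $p_1,p_2\geq0$ and
\begin{align*}
\sum_bp_1(a,b|s,t)=\alpha(a|s),\qquad\sum_ap_2(a,b|s,t)=\beta(b|t).
\end{align*}
The first marginal does not depend on $t$, and the second does not depend on $s$. Thus $p$ is causal.
\end{proof}

\subsection{Conditionally positive operators with maximally mixed marginals}\label{sec:normal}

To apply Theorem~\ref{thm:criterion}, we need conditionally positive operators that are not positive. For $\Gamma\in\blt(\cH)$, define the norm
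\begin{align*}
\norm\Gamma_{\mathrm c}=\sup\{|\tau(\Gamma(x\otimes y))| \mid x\in\blt(\cH_\AI),\ y\in\blt(\cH_\BI),\ \norm x_2\leq1,\ \norm y_2\leq1\}.
\end{align*}

\begin{theorem}\label{thm:normal}
Let $\nu\in\mathbb R$, and let $\Gamma\in\blt(\cH)$ be self-adjoint with $\tr_\AI\Gamma=0$ and $\tr_\BI\Gamma=0$. The following are equivalent:
\begin{enumerate}
\item $\nu\idmat+\Gamma$ is conditionally positive.
\item $\norm\Gamma_{\mathrm c}\leq\nu$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} If $\idmat+\Gamma$ is a multiple of a state, then $\norm\Gamma_{\mathrm c}$ is the maximal correlation of that state in the sense of Beigi \cite{Beigi}. It can be much smaller than the operator norm of $\Gamma$.

\begin{proof}
Assume the second condition, and let $V$ be additive. Following \cite{HC}, we average $V$ over the unitary group of $\cA$,
\begin{align*}
\EE_\cA(V)=\int_{\mathcal U(\cA)}(U^\dagger\otimes\idmat_\sE)VU\,\mathrm dU,
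\end{align*}
and we define $\EE_{\cA'}(V)$ likewise. These two maps commute. With respect to the inner product $\tau(V^\dagger V')$, they are the orthogonal projections onto the intertwiners of $\cA$ and of $\cA'$. Additivity gives $(\mathrm{id}-\EE_\cA)(\mathrm{id}-\EE_{\cA'})(V)=0$, so $V=A+B+C$ with the pairwise orthogonal operators
\begin{align*}
C=\EE_\cA\EE_{\cA'}(V),\qquad A=\EE_{\cA'}(V)-C,\qquad B=\EE_\cA(V)-C .
\end{align*}
The Kraus operators of $A$ have the form $x_j\otimes\idmat$, those of $B$ have the form $\idmat\otimes y_j$, and those of $C$ are scalars. Hence all terms of $V^\dagger V$ other than $A^\dagger B$ and $B^\dagger A$ lie in $\cA+\cA'$, on which $\tau(\Gamma\,\cdot\,)$ vanishes. It follows that
\begin{align}\label{eq:split}
\tau((\nu\idmat+\Gamma)V^\dagger V)=\nu\left(\norm A_2^2+\norm B_2^2+\norm C_2^2\right)+2\operatorname{Re}\tau(\Gamma A^\dagger B).
\end{align}
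By the Cauchy--Schwarz inequality,
\begin{align*}
|\tau(\Gamma A^\dagger B)|\leq\norm\Gamma_{\mathrm c}\sum_j\norm{x_j}_2\norm{y_j}_2\leq\nu\norm A_2\norm B_2 .
\end{align*}
So the right-hand side of Eq.~\eqref{eq:split} is non-negative.

Conversely, assume the first condition. Taking $V=\idmat$ gives $\nu\geq0$. In the definition of $\norm\Gamma_{\mathrm c}$ we may take $x$ and $y$ traceless, since the marginals of $\Gamma$ vanish. For traceless $x$ and $y$ with $\norm x_2=\norm y_2=1$, insert $V=x^\dagger\otimes\idmat+e^{i\varphi}\idmat\otimes y$ into Eq.~\eqref{eq:split}. A suitable choice of $\varphi$ gives $|\tau(\Gamma(x\otimes y))|\leq\nu$.
\end{proof}

\subsection{An example on four qubits}\label{sec:qubit}

Let all four systems be qubits, and let $\vec\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices. For $0\leq c\leq\frac13$ and $\gamma\in\mathbb R$, consider the rotation-invariant operator
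\begin{align}\label{eq:qubit}
W_{c,\gamma}=\frac14\Big(\idmat+c\,\vec\sigma^{\,\AI}\cdot\vec\sigma^{\,\BI}+\gamma\,\big(\vec\sigma^{\,\AI}\times\vec\sigma^{\,\BI}\big)\cdot\big(\vec\sigma^{\,\AO}+\vec\sigma^{\,\BO}\big)\Big).
\end{align}

\begin{theorem}\label{thm:qubit}
The following hold:
\begin{enumerate}
\item $W_{c,\gamma}$ is a process if and only if $32\gamma^2\leq(1-3c)(1+c)$.
\item It is a causally separable process if and only if $48\gamma^2\leq(1-3c)(1+c)$.
\item If it is a process and $48\gamma^2\leq(1-c)^2$, then it is extensibly causal.
\end{enumerate}
Moreover, $W_{1/5,1/9}$ is a positive definite process, and all processes in a neighbourhood of it are extensibly causal and causally nonseparable.
\end{theorem}

\noindent\textbf{Remark.} The dimensions cannot be lowered. If one of the four systems is one-dimensional, then $\Delta_\sA=0$ or $\Delta_\sB=0$, and the process has a fixed causal order.

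\begin{proof}
Let $\ket\chi\in\cH$ be the singlet, $P_0=\proj\chi$ and $P_1=\idmat-P_0$. Put $J_k=\sum_{l,m}\varepsilon_{klm}\,\sigma_l\otimes\sigma_m\in\blt(\cH)$. Both marginals of $J_k$ vanish, so $W_{c,\gamma}$ has the form of Eq.~\eqref{eq:process} with
\begin{gather*}
4\rho_W=(1-3c)P_0+(1+c)P_1,\\
4\Delta_\sA=\gamma\sum_kJ_k\otimes\sigma_k^\AO,\qquad4\Delta_\sB=\gamma\sum_kJ_k\otimes\sigma_k^\BO .
\end{gather*}
From $(\idmat\otimes\sigma_m)\ket\chi=-(\sigma_m\otimes\idmat)\ket\chi$ we get $J_k\ket\chi=2\ket{t_k}$, where the vectors $\ket{t_k}=-i(\sigma_k\otimes\idmat)\ket\chi$ form an orthonormal basis of the range of $P_1$. Since $J_k$ is self-adjoint and anticommutes with the swap $P_1-P_0$, it follows that $J_k=2(\ket{t_k}\bra\chi+\ket\chi\bra{t_k})$.

Let $S_1,S_2,S_3$ be self-adjoint operators on the outputs, and let $r_0,r_1\geq0$. With respect to $P_0$ and $P_1$, the operator $\gamma\sum_kJ_k\otimes S_k$ has zero diagonal blocks and the off-diagonal block $T=2\gamma\sum_k\ket{t_k}\otimes S_k$, with $T^\dagger T=4\gamma^2\sum_kS_k^2$. Therefore
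\begin{align}\label{eq:block}
r_0P_0+r_1P_1+\gamma\sum_kJ_k\otimes S_k\geq0\quad\Longleftrightarrow\quad r_0r_1\geq4\gamma^2\Big\Vert\sum_kS_k^2\Big\Vert ,
\end{align}
and strict inequality on the right gives positive definiteness. For $S_k=\sigma_k^\AO+\sigma_k^\BO$, the operator $\sum_kS_k^2=6\idmat+2\vec\sigma^{\,\AO}\cdot\vec\sigma^{\,\BO}$ has norm $8$. This proves the first claim.

For $S_k=\sigma_k$, the norm is $3$. Thus $\frac14(r_0P_0+r_1P_1)$ belongs to $\cD_\sA$ if and only if $r_0r_1\geq12\gamma^2$, and the same holds for $\cD_\sB$. Suppose that $W_{c,\gamma}$ is causally separable, so that $\rho_W=R+R'$ with $R\in\cD_\sA$ and $R'\in\cD_\sB$. The operators $\rho_W$, $\Delta_\sA$ and $\Delta_\sB$ are invariant under conjugation by $U^{\otimes4}$. After averaging over $U$, we may therefore assume that $4R=r_0P_0+r_1P_1$ and $4R'=r_0'P_0+r_1'P_1$. Then
\begin{align*}
\sqrt{(1-3c)(1+c)}=\sqrt{(r_0+r_0')(r_1+r_1')}\geq\sqrt{r_0r_1}+\sqrt{r_0'r_1'}\geq2\sqrt{12\gamma^2}.
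\end{align*}
Conversely, if this inequality holds, then we can take $R=R'=\rho_W/2$. This proves the second claim.

If $48\gamma^2\leq(1-c)^2$, then $R=R'=\frac{1-c}8\idmat$ belongs to $\cD_\sA$ and to $\cD_\sB$. The corresponding remainder is
\begin{align*}
Q=\frac c4(\idmat+\Gamma),\qquad\Gamma=\sum_k\sigma_k\otimes\sigma_k .
\end{align*}
It is a multiple of the swap, so it is not positive for $c>0$. However, $\tau(\Gamma(x\otimes y))=\sum_k\tau(\sigma_kx)\tau(\sigma_ky)$ and Bessel's inequality show that $\norm\Gamma_{\mathrm c}\leq1$. The third claim now follows from Theorems~\ref{thm:normal} and~\ref{thm:criterion}.

For $c=\frac15$ and $\gamma=\frac19$, we have
\begin{align*}
32\gamma^2=\tfrac{32}{81}\ <\ (1-3c)(1+c)=\tfrac{12}{25}\ <\ 48\gamma^2=\tfrac{48}{81}\ <\ (1-c)^2=\tfrac{16}{25}.
\end{align*}
Hence $W_*=W_{1/5,1/9}$ is positive definite and nonseparable, and $R+\Delta_\sA$ and $R'+\Delta_\sB$ are positive definite. If a process $W$ is close to $W_*$, then $R+\rho_W-\rho_{W_*}$ and $R'$ still belong to its sets $\cD_\sA$ and $\cD_\sB$. So $W$ has the same remainder $Q$ and is extensibly causal. Finally, the causally separable processes form a closed set, because the operators in a decomposition $\rho_W=R+R'$ satisfy $0\leq R,R'\leq\idmat$.
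\end{proof}

\subsection{The threshold for scrambled processes}\label{sec:threshold}

We now ask how far this phenomenon can go. The following necessary condition relies on teleportation with a guessed correction. Teleportation is used for a related purpose in \cite{DABSB}.

\begin{theorem}\label{thm:necessary}
If $W$ is extensibly causal, then $\lambda_\sA(W)+\lambda_\sB(W)\leq1$.
\end{theorem}
\begin{proof}
Let $\eta$ consist of two maximally entangled pairs, of local dimensions $d_\BI$ and $d_\AI$, and let $p=p_1+p_2$ be a causal decomposition of the resulting correlation. Denote the total weight of $p_1$ by $q$. We use the first pair, $\Phi^{\sA_1\sB_1}$, to show that $q\geq\lambda_\sA(W)$. By symmetry, the second pair gives $1-q\geq\lambda_\sB(W)$.

Put $d=d_\BI$. Let $u_1,\dots,u_{d^2}$ be the Weyl unitaries on $\BI$, and let $\Phi_j=u_j\Phi^{\BI\sB_1}u_j^\dagger$ be the Bell projections. For every operator $Y$, we have the teleportation identity
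\begin{align*}
\tr_{\sA_1\sB_1}\big[\Phi^{\sA_1\sB_1}(Y^{\sA_1}\otimes\Phi_j)\big]=d^{-2}\,u_jY^\BI u_j^\dagger .
\end{align*}
Bob uses the instrument $t$ with $N_j=\Phi_j\otimes\idmat_\BO/d_\BO$. Let $X$ attain the maximum in Eq.~\eqref{eq:lambda}. For each $j$, Alice has the instrument $s_j$ whose only element is $u_j^\dagger Xu_j$, with the factor $\BI$ relabelled as $\sA_1$. The probability that Bob obtains $j$ when Alice uses $s_j$ is
\begin{align*}
p(j|s_j,t)=d^{-2}\tr[W(X\otimes\idmat_\BO/d_\BO)]=d^{-2}(1+\tr[\Delta_\sA X])=d^{-2}(1-\lambda_\sA(W)).
\end{align*}
Bob's marginal under $p_2$ does not depend on Alice's instrument, so its value at $j$ is at most $p(j|s_j,t)$. Summing over $j$ gives $1-q\leq1-\lambda_\sA(W)$.
\end{proof}

Our second main result says that this condition is the only obstruction, apart from the case of equality, once the inputs are scrambled. Let $D=d_\AI d_\BI$, and consider the ring $\mathbb K=\mathbb Z_{d_\AI}^2\times\mathbb Z_{d_\BI}^2$ with componentwise operations. For $k\in\mathbb K$, let $U_k$ be the corresponding tensor product of a Weyl unitary on $\AI$ and a Weyl unitary on $\BI$. Alice and Bob receive independent, uniformly distributed flags $x,y\in\mathbb K^{m+1}$ as part of their inputs. The flags determine the key
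\begin{align*}
\kappa(x,y)=x_0+y_0+\sum_{i=1}^mx_iy_i\in\mathbb K .
\end{align*}
With $n=|\mathbb K|^{m+1}$, we define the \emph{scrambled} version of an operator $Z$ by
\begin{align*}
Z^{(m)}=\frac1{n^2}\sum_{x,y}\proj{x,y}\otimes U_{\kappa(x,y)}ZU_{\kappa(x,y)}^\dagger .
\end{align*}

\begin{theorem}\label{thm:threshold}
Let $W$ be a process, and put $\nu=1-\lambda_\sA(W)-\lambda_\sB(W)$. Then the following hold:
\begin{enumerate}
\item For every $m$, $W^{(m)}$ is a process with $r(W^{(m)})=r(W)$. In particular, it is causally separable if and only if $W$ is.
\item If $\nu<0$, then $W^{(m)}$ is not extensibly causal for any $m$.
\item If $\nu>0$, then $W^{(m)}$ is extensibly causal for all $m$ with $2^{m/2}\geq2D^2/\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Local unitaries on the inputs map processes to processes, and they do not change $\lambda_\sA$, $\lambda_\sB$ or $r$. By Lemma~\ref{lem:flags}, $W^{(m)}$ is a process with the same three values as $W$. This gives the first claim and, with Theorem~\ref{thm:necessary}, the second.

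For the third claim, choose $R\in\cD_\sA$ and $R'\in\cD_\sB$ of minimal trace, and let $Q=\rho_W-R-R'$. Then $\tr Q=\nu$, and the trace norm of $Q$ is at most $2$. Scrambling each term shows that $Q^{(m)}$ is a remainder of $W^{(m)}$. Expand $Q=D^{-1}\sum_{g\in\mathbb K}c_gU_g$, so that $c_0=\nu$ and $|c_g|\leq2$. We have $U_kU_gU_k^\dagger=\chi_g(k)U_g$, where $\chi_g$ is a character of the additive group of $\mathbb K$ that is non-trivial for $g\neq0$. Thus
\begin{align*}
n^2D\,Q^{(m)}=\nu\idmat+\Gamma,\qquad\Gamma=\sum_{g\neq0}c_g\sum_{x,y}\chi_g(\kappa(x,y))\proj{x,y}\otimes U_g .
\end{align*}
The operator $\Gamma$ is self-adjoint. Its marginals vanish, as one sees by summing over $x_0$ or over $y_0$. By Theorems~\ref{thm:normal} and~\ref{thm:criterion}, it remains to show that $\norm\Gamma_{\mathrm c}\leq2D^2\,2^{-m/2}$.

We first claim that for every $n\times n$ matrix $G$ and all unitaries $P$ on $\AI$ and $P'$ on $\BI$,
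\begin{align}\label{eq:matrixnorm}
\Big\Vert\sum_{x,y}G_{xy}\proj{x,y}\otimes P\otimes P'\Big\Vert_{\mathrm c}\leq\frac{\norm G}n .
\end{align}
Indeed, let $u$ and $w$ be operators on the enlarged inputs of Alice and Bob. The normalized trace against $u\otimes w$ equals $n^{-2}\sum_{x,y}G_{xy}f(x)h(y)$, where $f(x)=\tau(P\bra xu\ket x)$ and $h(y)=\tau(P'\bra yw\ket y)$. The claim follows from $\sum_x|f(x)|^2\leq n\norm u_2^2$ and $\sum_y|h(y)|^2\leq n\norm w_2^2$.

Now let $\chi$ be a non-trivial character and $G_{xy}=\chi(\kappa(x,y))$. We bound $\norm G$ by the standard estimate for inner products, see \cite{CG}. The matrix $G$ is the tensor product of the matrix $(\chi(x_0)\chi(y_0))$, which has norm $|\mathbb K|$, and $m$ copies of $H=(\chi(kl))_{k,l\in\mathbb K}$. The set $I=\{k \mid \chi(kl)=1\text{ for all }l\}$ is a subgroup of $\mathbb K$ that does not contain $1$, so $|I|\leq|\mathbb K|/2$. The entry $(HH^\dagger)_{kk'}$ equals $|\mathbb K|$ if $k-k'\in I$, and it is zero otherwise. Hence $\norm H^2=|\mathbb K||I|\leq|\mathbb K|^2/2$, and $\norm G\leq n2^{-m/2}$. Applying Eq.~\eqref{eq:matrixnorm} to the $D^2-1$ terms of $\Gamma$ completes the proof.
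\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Purifiable processes}

Theorems~\ref{thm:BLO} and~\ref{thm:qubit} together answer Problem~43 of \cite{OQP}.

\begin{corollary}
The process $W_{1/5,1/9}$ of Eq.~\eqref{eq:qubit} is extensibly causal and not purifiable. The same holds for all processes in a neighbourhood of it.
\end{corollary}

Thus the purification postulate excludes a set of processes of positive measure that no causal inequality can detect, whatever entanglement the parties share. These processes are also not circuits with quantum control of causal order, since such circuits are causally separable for two parties without a global future \cite{WDAB}.

\subsection{The process of Feix, Ara\'ujo and Brukner}

The candidate proposed in \cite{FAB} and its mixtures with white noise are processes of the form
\begin{align*}
W=\frac14\Big(\idmat+\frac u3\,\vec\sigma^{\,\AO}\cdot\vec\sigma^{\,\BI}+v\,\sigma_3^\AI\sigma_1^\BI\sigma_3^\BO\Big),\qquad u,v\geq0 .
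\end{align*}
We show that this family contains no example.

\begin{corollary}
A process of this form is extensibly causal if and only if it is causally separable, and this is the case if and only if $u+v\leq1$.
\end{corollary}
\begin{proof}
If $u+v\leq1$, then $R=\frac u4\idmat$ and $R'=\frac{1-u}4\idmat$ give the remainder $0$. So $W$ is causally separable, and hence extensibly causal. Conversely, take for $X$ in Eq.~\eqref{eq:lambda} twice the singlet projection on $\AO\BI$, tensored with $\idmat_\AI$. This gives $\lambda_\sA(W)\geq u$. Likewise, $X=\frac12(\idmat-\sigma_3^\AI\sigma_1^\BI\sigma_3^\BO)$ gives $\lambda_\sB(W)\geq v$. By Theorem~\ref{thm:necessary}, extensible causality implies $u+v\leq1$.
\end{proof}

\subsection{Hidden violations of causal inequalities}

Some entangled states with a local model violate a Bell inequality after local filtering \cite{Popescu}. For processes, a universal version of this effect holds.

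\begin{corollary}
Every process $W$ can be obtained from an extensibly causal process by local post-selection with success probability $\frac1{16}$.
\end{corollary}
\begin{proof}
Give the parties independent uniform flags $x,y\in\{1,2,3,4\}$, and consider
\begin{align*}
\widehat W=\frac1{16}\sum_{x=y}\proj{x,y}\otimes W+\frac1{16}\sum_{x\neq y}\proj{x,y}\otimes\rho_W .
\end{align*}
This is a process by Lemma~\ref{lem:flags}. If each party post-selects on the flag $1$, they obtain $W$. The choice $R=R'=\frac1{16}\sum_x\proj{x,x}\otimes\rho_W$ gives the remainder
\begin{align*}
\frac1{16}\Big(\frac12\idmat+\Gamma\Big)\otimes\rho_W,\qquad\Gamma=\sum_{x,y}\Big(\frac12-2\delta_{xy}\Big)\proj{x,y}.
\end{align*}
The matrix $(\frac12-2\delta_{xy})$ has vanishing row and column sums, and its norm is $2$. By Eq.~\eqref{eq:matrixnorm} and Theorem~\ref{thm:normal}, $\frac12\idmat+\Gamma$ is conditionally positive. By Eq.~\eqref{eq:tensor}, so is its tensor product with the state $\rho_W$. Now apply Theorem~\ref{thm:criterion}.
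\end{proof}

We may take for $W$ the process of \cite{OCB}, which violates a causal inequality. So extensible causality is not preserved by local filtering.

\subsection{The largest robustness of an extensibly causal process}

\begin{corollary}
Taken over all finite dimensions, the supremum of $r(W)$ equals $1$ for arbitrary processes and $\frac12$ for extensibly causal processes.
\end{corollary}
\begin{proof}
We first show that
\begin{align}\label{eq:sandwich}
\lambda_\sA(W)+\lambda_\sB(W)-1\leq r(W)\leq\tfrac12\big(\lambda_\sA(W)+\lambda_\sB(W)\big).
\end{align}
The lower bound is immediate from Eq.~\eqref{eq:robustness}. For the upper bound, let $R_0\in\cD_\sA$ and $R_0'\in\cD_\sB$ have minimal trace, and use $R=\frac12(R_0+\rho_W)$ and $R'=\frac12(R_0'+\rho_W)$ in Eq.~\eqref{eq:robustness}. Hence $r\leq1$ in general, and $r\leq\frac12$ for extensibly causal processes by Theorem~\ref{thm:necessary}.

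To see that these bounds are optimal, we use a $d$-dimensional variant of the process of \cite{OCB}. Let all four systems be $\mathbb C^d$, with Fourier basis $\{\ket{f_j}\}_{j\in\mathbb Z_d}$, and define the projections
\begin{align*}
\Pi_\sA&=\idmat_\AI\otimes\sum_j\proj j_\BI\otimes\proj j_\AO,\\
\Pi_\sB&=\sum_{k,l}\proj k_\AI\otimes\proj{f_{k+l}}_\BI\otimes\proj l_\BO .
\end{align*}
For fixed basis vectors of $\AI$, $\AO$ and $\BO$, they project onto two unit vectors of $\BI$ with overlap $d^{-1/2}$. So $\Pi_\sA+\Pi_\sB\leq(1+d^{-1/2})\idmat$. With $\theta=(1+d^{-1/2})^{-1}$, the operator
\begin{align*}
W_d=\frac1{d^2}\Big(\idmat+\theta\Big(\frac{\idmat}d-\Pi_\sA\Big)+\theta\Big(\frac{\idmat}d-\Pi_\sB\Big)\Big)
\end{align*}
is therefore positive. It has the form of Eq.~\eqref{eq:process}, because $\tr_\AO\Pi_\sA$, $\tr_\BI\Pi_\sA$, $\tr_\BO\Pi_\sB$ and $\tr_\AI\Pi_\sB$ are identities. Taking $X=\Pi_\sA$ and $X=\Pi_\sB$ in Eq.~\eqref{eq:lambda} shows that both signalling strengths are at least $\theta(1-d^{-1})=1-d^{-1/2}$. By Eq.~\eqref{eq:sandwich}, $r(W_d)\geq1-2d^{-1/2}$, which tends to $1$.

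Finally, let $0<q<\frac12$, and consider the process
\begin{align*}
W=q\,\proj{0,0}\otimes W_d+(1-q)\,\proj{1,1}\otimes\idmat/d^2 .
\end{align*}
By Lemma~\ref{lem:flags}, $\lambda_\sA(W)+\lambda_\sB(W)\leq2q<1$ and $r(W)\geq q(1-2d^{-1/2})$. By Theorem~\ref{thm:threshold}, $W^{(m)}$ is extensibly causal for large $m$ and has the same robustness. Now let $q\to\frac12$ and $d\to\infty$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that for two parties, extensible causality is strictly weaker than causal separability and than purifiability. The reason is that causal separability requires a positive remainder, whereas causal inequalities test the remainder only on sums of two intertwiners. The gap contains an open set already for qubits, and in large dimensions it reaches half of the largest possible robustness.

We have not characterized all extensibly causal processes. We do not know whether the condition in Theorem~\ref{thm:criterion} is necessary, even within the family of Eq.~\eqref{eq:qubit}, and Theorem~\ref{thm:threshold} leaves open the case $\lambda_\sA+\lambda_\sB=1$. It would also be interesting to find a version of Theorem~\ref{thm:criterion} for more than two parties, where the order of the later parties may depend on the actions of the earlier ones.

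\appendix
\section{Auxiliary Lemmas}

The first lemma is a form of Hall's theorem. We derive it from the max-flow min-cut theorem \cite{FF}, which states that in a finite network the largest value of a flow equals the smallest capacity of a cut.

\begin{lemma}\label{lem:flow}
Let $p$ be a probability distribution on a product $O_\sA\times O_\sB$ of finite sets. Let $\alpha$ and $\beta$ be non-negative measures on $O_\sA$ and $O_\sB$ with $\alpha(O_\sA)+\beta(O_\sB)=1$. Suppose that $p(S\times T)\leq\alpha(S)+\beta(T)$ for all $S\subseteq O_\sA$ and $T\subseteq O_\sB$. Then $p=p_1+p_2$ with $p_1,p_2\geq0$, $\sum_bp_1(a,b)=\alpha(a)$ and $\sum_ap_2(a,b)=\beta(b)$.
\end{lemma}
\begin{proof}
Consider a network with a source, a sink, and one node for each pair $(a,b)$, each $a\in O_\sA$ and each $b\in O_\sB$. The source is joined to $(a,b)$ with capacity $p(a,b)$. The node $(a,b)$ is joined to $a$ and to $b$ with infinite capacity. The nodes $a$ and $b$ are joined to the sink with capacities $\alpha(a)$ and $\beta(b)$.

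Take a cut of finite capacity. Let $C$, $S$ and $T$ be the sets of nodes of the three kinds that lie on the side of the source. Then $C\subseteq S\times T$, so the capacity of the cut is $1-p(C)+\alpha(S)+\beta(T)\geq1$. Hence there is a flow of value $1$. It saturates all edges at the source and all edges at the sink, since their capacities add up to $1$ in both cases. Let $p_1(a,b)$ and $p_2(a,b)$ be the flows from $(a,b)$ to $a$ and to $b$.
\end{proof}

\begin{lemma}\label{lem:flags}
Let $W^{xy}$ be finitely many processes on the same systems, and let $\pi$ be a probability distribution on the pairs $(x,y)$. Regard $x$ as part of Alice's input and $y$ as part of Bob's input. Then
\begin{align*}
\widehat W=\sum_{x,y}\pi(x,y)\proj{x,y}\otimes W^{xy}
\end{align*}
is a process, and $f(\widehat W)=\sum_{x,y}\pi(x,y)f(W^{xy})$ for $f\in\{\lambda_\sA,\lambda_\sB,r\}$.
\end{lemma}
\begin{proof}
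Decompose each $W^{xy}$ as in Eq.~\eqref{eq:process}. The partial trace conditions hold in each block, so the three block diagonal sums form such a decomposition of the positive operator $\widehat W$. Hence $\widehat W$ is a process. The Haar average over the unitaries that are diagonal in the flags fixes the three terms, and it preserves traces and positivity. In the minimizations in Eqs.~\eqref{eq:lambda} and~\eqref{eq:robustness}, we may therefore take $R$ and $R'$ block diagonal. Each problem then decouples into the problems for the blocks $W^{xy}$, weighted by $\pi(x,y)$.
\end{proof}

\end{document}
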